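\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Con}{\mathsf{Con}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}

\title{On the extent to which iterated consistency is inevitable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montalb\'an and Walsh proved that a recursive monotonic function with $\Pi_1$ values that is bounded by $\Con^\alpha$ must coincide somewhere with an iterate of $\Con$. We determine how far this extends to functions whose values have unbounded complexity. For functions that lower quantifier complexity it holds for every $\alpha$. For functions that preserve quantifier complexity it holds exactly when $\alpha<\omega^2$. For functions that may add a quantifier it holds exactly when $\alpha<\omega$. In all positive cases the coincidence occurs at arbitrarily strong true sentences. We also show that recursiveness can be dropped exactly when $\alpha$ is finite.
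\end{abstract}

\maketitle

\section{Introduction}

The theories met in mathematical practice appear to be well-ordered by consistency strength, and their $\Pi_1$ consequences can often be axiomatized by iterated consistency statements. Montalb\'an and Walsh \cite{MW} proposed an explanation modeled on Martin's conjecture. One studies uniform ways of extending theories, and tries to show that they cannot stay away from the iterates of the consistency operator. See \cite{survey} for a survey.

Fix a sound, elementarily axiomatized extension $T$ of $\EA$ in the language of arithmetic. We write $\varphi\vdash\psi$, and say that $\varphi$ \emph{implies} $\psi$, when $T\vdash\varphi\to\psi$. The implication is \emph{strict} if $\psi\nvdash\varphi$. Consistency and equivalence are always over $T$, and $[\varphi]$ is the equivalence class of $\varphi$. Fix also an elementary presentation of a well-ordering with no last element, in the sense of \cite[Definition 3.1]{MW}. We identify notations with the ordinals they denote. The iterates of consistency are the $\Pi_1$ sentences given by the fixed point
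\[
T\vdash \Con^\beta(\varphi)\leftrightarrow\forall\gamma<\beta\;\Con(\varphi\wedge\Con^\gamma(\varphi)).
\]

A function $f$ on sentences is \emph{monotonic} if $\varphi\vdash\psi$ entails $f(\varphi)\vdash f(\psi)$. Functions are not assumed to be recursive unless we say so. We say that $f$ is \emph{bounded by} $\Con^\alpha$ if $\varphi\wedge\Con^\alpha(\varphi)\vdash f(\varphi)$ for all $\varphi$. We say that $f$ \emph{coincides with $\Con^\beta$ at $\varphi$} if
\[
[\varphi\wedge f(\varphi)]=[\varphi\wedge\Con^\beta(\varphi)]\neq[\bot].
\]
If this happens for no $\beta$ and no $\varphi$, then $f$ \emph{avoids the iterates of} $\Con$. The main theorem of \cite{MW}, stated there for $T=\EA$, is as follows.

\begin{theorem}[Montalb\'an--Walsh]\label{mw}
Let $f$ be recursive, monotonic and bounded by $\Con^\alpha$, and suppose that all values of $f$ are $\Pi_1$. Then $f$ coincides with $\Con^\beta$ at $\varphi$ for some $\beta\le\alpha$ and some $\varphi$.
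\end{theorem}

Later work has also assumed a fixed bound on the complexity of the values. Walsh \cite{note} proved that a recursive monotonic function with values in some $\Pi_m$ is either as weak as the identity on a true ideal or as strong as $\Con$ on a true ideal. (A \emph{true ideal} is the set of sentences that imply a given true sentence.) He then showed in \cite{evitable} that the corresponding statement for higher iterates is false.

For finite $\alpha$, Montalb\'an and Walsh proved Theorem \ref{mw} with no restriction on complexity. The restriction enters their argument at limit stages, where a truth predicate is needed. So one might expect that it is an artifact of the proof. We show that it is not, and we determine how much of it is needed. Let $\B_n$ be the set of Boolean combinations of sentences that are $\Sigma_m$ or $\Pi_m$ for some $m\le n$.

\begin{definition}
Let $k$ be an integer. A function $f$ has \emph{shift} $k$ if, for all sufficiently large $n$ and all $\varphi\in\B_n$, the sentence $f(\varphi)$ is equivalent over $T+\varphi$ to a member of $\B_{n+k}$.
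\end{definition}

Shift is an upper bound. Thus a function with values in a fixed $\Pi_m$ has shift $k$ for every $k$. Our positive results have the following conclusion, which does not presuppose that $f$ is bounded by an iterate.

\begin{definition}
A function $f$ satisfies the \emph{$\alpha$-dichotomy} if for every true $\chi$ there is a true $\varphi$ with $\varphi\vdash\chi$ such that either\\
(i) $f$ coincides with $\Con^\beta$ at $\varphi$ for some $\beta\le\alpha$, or\\
(ii) $\varphi\wedge f(\varphi)$ strictly implies $\varphi\wedge\Con^\alpha(\varphi)$.
\end{definition}

Here is our main theorem.

\begin{theorem}\label{main}
For every integer $k$ and every $\alpha$, the following are equivalent.\\
(1) Every recursive monotonic function of shift $k$ that is bounded by $\Con^\alpha$ coincides somewhere with $\Con^\beta$ for some $\beta\le\alpha$.\\
(2) Every recursive monotonic function of shift $k$ satisfies the $\alpha$-dichotomy.\\
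(3) Either $k<0$, or $k=0$ and $\alpha<\omega^2$, or $\alpha<\omega$.
\end{theorem}

Clearly (2) implies (1). That (3) implies (2) follows from the next two theorems, whose hypotheses are weaker than required.

\begin{theorem}\label{finite}
If $\alpha<\omega$, then every monotonic function, recursive or not, satisfies the $\alpha$-dichotomy.
\end{theorem}

\begin{theorem}\label{transfinite}
A recursive monotonic function $f$ satisfies the $\alpha$-dichotomy in each of the following cases.\\
(a) For infinitely many $n$, whenever $\varphi\in\Pi_n$, the sentence $f(\varphi)$ is equivalent over $T+\varphi$ to a $\Sigma_n$ sentence.\\
(b) $\alpha<\omega^2$ and, for infinitely many $n$, whenever $\varphi\in\B_n$, the sentence $f(\varphi)$ is equivalent over $T+\varphi$ to a member of $\B_n$.
\end{theorem}

In particular, the sentence in Theorem \ref{mw} can be taken to be true, as was asked in \cite[\S5]{MW}. That (1) implies (3) follows from two counterexamples.

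\begin{theorem}\label{counter}
(a) If $\alpha\ge\omega$, then some recursive monotonic function of shift $1$ is bounded by $\Con^\alpha$ and avoids the iterates of $\Con$.\\
(b) If $\alpha\ge\omega^2$, then there is such a function of shift $0$.
\end{theorem}

So for unrestricted recursive monotonic functions, coincidence in deductive strength can fail. Coincidence in consistency strength survives, as one sees by applying Theorem \ref{transfinite}(a) to $\varphi\mapsto\Con(\varphi\wedge f(\varphi))$.

\begin{corollary}
Let $f$ be recursive, monotonic and bounded by $\Con^\alpha$. For every true $\chi$ there are a true $\varphi$ implying $\chi$ and a $\beta\le\alpha+1$ such that
\[\varphi\vdash\Con(\varphi\wedge f(\varphi))\leftrightarrow\Con^\beta(\varphi).\]
\end{corollary}

We then turn to recursiveness. Walsh \cite{note} showed that his theorem about true ideals fails for $0'$-recursive functions. His example does coincide with iterates of $\Con$, so it leaves open whether Theorem \ref{mw} needs recursiveness. It does, as soon as $\alpha$ is infinite.

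\begin{theorem}\label{limitrec}
If $\alpha\ge\omega$, then some $0'$-recursive monotonic function with $\Pi_1$ values is bounded by $\Con^\alpha$ and avoids the iterates of $\Con$.
\end{theorem}

Finally, the last question of \cite{MW} asks whether a recursive monotonic function between the identity and $\Con$ must agree with one of the two on a true ideal. Walsh's theorem answers this positively for values of bounded complexity. Without that assumption the answer is negative.

\begin{theorem}\label{ideal}
There is a recursive monotonic $f$, bounded by $\Con$ and with $f(\varphi)\vdash\varphi$ for all $\varphi$, such that every true ideal contains true sentences $\varphi$ and $\psi$ with $[f(\varphi)]=[\varphi]$ and $[f(\psi)]=[\psi\wedge\Con(\psi)]$.
\end{theorem}

\section{Finite iterates are inevitable for all monotonic functions}

We use the following standard facts; see \cite[\S3]{MW} and \cite[\S2]{evitable}. Each $\Con^\beta$ is monotonic and sends true sentences to true sentences. If $\gamma<\beta$, then $\Con^\beta(\varphi)\vdash\Con^\gamma(\varphi)$. Moreover, $[\Con^0(\varphi)]=[\top]$ and $[\Con^{\beta+1}(\varphi)]=[\Con(\varphi\wedge\Con^\beta(\varphi))]$. By \emph{G\"odel's theorem} we mean that $\theta\wedge\neg\Con(\theta)$ is consistent whenever $\theta$ is. This is provable in $T$, uniformly in $\theta$.

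\begin{lemma}\label{bottom}
If $\varphi\wedge\neg\Con^\beta(\varphi)\vdash\zeta$, then $\Con^\beta(\varphi)\vdash\Con^\beta(\zeta)$.
\end{lemma}

\begin{proof}
Let $H$ be the sentence $\forall\gamma\le\beta\,(\Con^\gamma(\varphi)\to\Con^\gamma(\zeta))$. By L\"ob's theorem it suffices to derive $H$ in $T$ from the provability of $H$.

\textbf{Reason in $T$}, assuming that $H$ is provable. Let $\delta<\gamma\le\beta$ and suppose $\Con^\gamma(\varphi)$. Then $\theta:=\varphi\wedge\Con^\delta(\varphi)$ is consistent, and hence so is $\theta\wedge\neg\Con(\theta)$. Since $\delta<\beta$, this last sentence implies $\varphi\wedge\neg\Con^\beta(\varphi)$, and therefore $\zeta$. Since $H$ is provable, it also implies $\Con^\delta(\zeta)$. So $\zeta\wedge\Con^\delta(\zeta)$ is consistent. As $\delta<\gamma$ was arbitrary, $\Con^\gamma(\zeta)$ follows.
\end{proof}

Fix a monotonic $f$ and put
\[
d(\psi):=\psi\wedge\neg f(\psi),\qquad
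S_\beta(\psi):=d(\psi)\vee\big(\psi\wedge\Con^\beta(d(\psi))\big).
\]
Then $d(\psi)\vdash S_\beta(\psi)\vdash\psi$. This operation is a variant of the step $\psi\mapsto\psi\wedge(f(\psi)\to\Con^\beta(\psi))$ used in \cite{MW}. Applying $\Con^\beta$ to $d(\psi)$ in place of $\psi$ spares us from formalizing any property of $f$.

\begin{lemma}\label{step}
Suppose $[\varphi]=[S_\beta(\psi)]$.\\
(i) $\varphi\wedge f(\varphi)\vdash\Con^\beta(\varphi)$.\\
(ii) If $\varphi\wedge\Con^\beta(\varphi)\nvdash f(\varphi)$, then $d(\varphi)\wedge\Con^\beta(d(\varphi))$ is consistent.
\end{lemma}

\begin{proof}
Since $\varphi\vdash\psi$, we have $f(\varphi)\vdash f(\psi)\vdash\neg d(\psi)$. Hence $\varphi\wedge f(\varphi)$ implies $\Con^\beta(d(\psi))$, which implies $\Con^\beta(\varphi)$. This is (i).

By (i), $\varphi\wedge\neg\Con^\beta(\varphi)\vdash d(\varphi)$. So $\Con^\beta(\varphi)\vdash\Con^\beta(d(\varphi))$ by Lemma \ref{bottom}. The hypothesis of (ii) says that $d(\varphi)\wedge\Con^\beta(\varphi)$ is consistent, and (ii) follows.
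\end{proof}

\begin{definition}
Let $\chi$ be true. A \emph{run from $\chi$} is a sequence of pairs $(\psi_\beta,\varphi_\beta)$, indexed by an initial segment of the notations, such that for each index $\beta$:\\
(R1) $\psi_\beta\vdash\chi$, and $d(\varphi_\gamma)\vdash\psi_\beta\vdash\varphi_\gamma$ for all $\gamma<\beta$;\\
(R2) if $\varphi_\gamma$ is true for all $\gamma<\beta$, then $\psi_\beta$ is true;\\
(R3) $[\varphi_\beta]=[S_\beta(\psi_\beta)]$.
\end{definition}

If $\gamma<\beta$ are indices of a run, then (R1) and monotonicity give
\begin{equation}\label{nested}
d(\varphi_\gamma)\vdash d(\psi_\beta)\vdash\varphi_\beta\vdash\varphi_\gamma.
\end{equation}
It follows that $d(\varphi_\gamma)\vdash\varphi_\delta$ for all indices $\gamma$ and $\delta$, in either order. In particular, a run can always be started with $\psi_0:=\chi$ and continued at successors with $\psi_{\beta+1}:=\varphi_\beta$.

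\begin{lemma}\label{run}
If from every true $\chi$ there is a run indexed by $\{\beta:\beta\le\alpha\}$, then $f$ satisfies the $\alpha$-dichotomy.
\end{lemma}

\begin{proof}
Take such a run from $\chi$. Every $\varphi_\beta$ implies $\chi$. So we may assume that there is no $\beta\le\alpha$ such that $\varphi_\beta$ is true and $f$ coincides with $\Con^\beta$ at $\varphi_\beta$. By Lemma \ref{step}(i), this means that
\begin{equation}\label{fails}
\varphi_\beta\wedge\Con^\beta(\varphi_\beta)\nvdash f(\varphi_\beta)\quad\text{whenever $\varphi_\beta$ is true.}
\end{equation}

We show by induction that every $\varphi_\beta$ is true. Suppose that $\varphi_\gamma$ is true for all $\gamma<\beta$. Then $\psi_\beta$ is true by (R2). For each $\gamma<\beta$, the sentence $d(\varphi_\gamma)\wedge\Con^\gamma(d(\varphi_\gamma))$ is consistent by \eqref{fails} and Lemma \ref{step}(ii). By \eqref{nested}, so is $d(\psi_\beta)\wedge\Con^\gamma(d(\psi_\beta))$. Thus $\Con^\beta(d(\psi_\beta))$ is true, and $\varphi_\beta$ is true by (R3).

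In particular $\varphi_\alpha$ is true. By Lemma \ref{step}(i) and \eqref{fails}, it satisfies alternative (ii) of the dichotomy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
A run of finite length has no limit stages, so one exists from every true $\chi$. Apply Lemma \ref{run}.
\end{proof}

\section{Transfinite iterates are inevitable for functions of small shift}

To continue a run at a limit, we must fit a single sentence between two infinite sequences. We do this by a comparison of witnesses in the manner of Rosser. The same lemma will be used for the counterexamples.

\begin{lemma}\label{race}
Let $n\ge2$. From $n$ and an index $e$ one can compute a $\Pi_n$ sentence $\psi$ with the following property. If $e$ computes a total sequence $(\zeta_i,\eta_i)_{i\in\mathbb N}$ of pairs of $\Pi_n$ sentences, then:\\
(i) $\psi\vdash\eta_i\vee\bigvee_{j<i}\zeta_j$ for every $i$;\\
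(ii) $\zeta_i\wedge\bigwedge_{j\le i}\eta_j\vdash\psi$ for every $i$;\\
(iii) if every $\eta_i$ is true, then $\psi$ is true.\\
Consequently, if $\zeta_j\vdash\eta_i$ for all $i,j$, then $\zeta_i\vdash\psi\vdash\eta_i$ for all $i$.
\end{lemma}

\begin{proof}
Write the partial truth predicate $\mathsf{True}_{\Pi_n}(v)$ as $\forall y\,\tau(v,y)$ with $\tau\in\Sigma_{n-1}$. Let $C(x,c)$ be an elementary formula saying that $c$ codes halting computations of $e$ on all inputs $j\le x$. Let $z(c,j)$ and $h(c,j)$ be the two components of the output on input $j$. Take $\psi$ to be a $\Pi_n$ form of
\[
\forall x\,\forall c\,\forall w\,\Big(C(x,c)\to\mathsf{True}_{\Pi_n}(h(c,x))\vee\exists j<x\;\tau\big(z(c,j),(w)_j\big)\Big).
\]
No collection is needed to obtain this form, since $\exists j$ merges with the leading quantifier of $\tau$. For each standard $j$, $T$ proves that if $C(x,c)$ and $j\le x$, then $z(c,j)$ and $h(c,j)$ are the codes of $\zeta_j$ and $\eta_j$.

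For (i), take a model of $T$ in which $\eta_i$ and all $\zeta_j$ with $j<i$ fail. Let $w$ code counterexamples to these finitely many $\zeta_j$. With $x=i$ and the standard computation $c$, this refutes $\psi$. For (ii), take a model of $T$ and the antecedent, and suppose $C(x,c)$. If $x\le i$, the first disjunct holds. If $x>i$, the second holds with $j=i$. Clause (iii) is clear.
\end{proof}

Suppose that $(\psi_\gamma,\varphi_\gamma)_{\gamma<\beta}$ is a recursive run from $\chi$. Suppose also that $\chi$ and all the sentences $\varphi_\gamma$ and $d(\varphi_\gamma)$ are equivalent to $\Pi_n$ sentences, where $n\ge 2$. Such equivalents can be found by searching through proofs. Apply Lemma \ref{race} to the $\Pi_n$ forms of
\begin{equation}\label{pairs}
(\zeta_i,\eta_i):=
\begin{cases}
(d(\varphi_i),\varphi_i)&\text{if $i$ is a notation below $\beta$,}\\
(\bot,\chi)&\text{otherwise.}
\end{cases}
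\end{equation}
Every $\zeta_j$ implies every $\eta_i$. So the resulting $\Pi_n$ sentence satisfies (R1) and (R2), and it can serve as $\psi_\beta$.

\begin{proof}[Proof of Theorem \ref{transfinite}]
Let $\chi$ be a true sentence, which we may take to be prenex. By Lemma \ref{run} it suffices to construct a run from $\chi$ up to and including $\alpha$.

(a) Choose $n\ge2$ as in the hypothesis, so large that $\chi$ is equivalent to a $\Pi_n$ sentence. If $\psi\in\Pi_n$, then $d(\psi)$ is equivalent to a $\Pi_n$ sentence, and hence so is every $S_\beta(\psi)$. By the recursion theorem there is a recursive map $\beta\mapsto(\psi_\beta,\varphi_\beta)$ such that $\psi_\beta$ is the sentence computed by Lemma \ref{race} from an index for the $\Pi_n$ forms of \eqref{pairs}, and $\varphi_\beta$ is a $\Pi_n$ form of $S_\beta(\psi_\beta)$. This map is defined on all $\beta\le\alpha$, because Lemma \ref{race} returns a $\Pi_n$ sentence on every index. By transfinite induction and the preceding paragraph, it is a run.

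(b) Call $m\ge1$ \emph{suitable} if the hypothesis holds for $\B_m$. For suitable $m$, the class $\B_m$ is closed, up to equivalence, under $d$ and every $S_\beta$.

Let $\lambda\le\alpha$ be zero or a limit. Suppose we have a recursive run below $\lambda$ whose sentences lie in $\B_n$, where $n$ is suitable and $\chi\in\B_n$. Members of $\B_n$ are equivalent to $\Pi_{n+1}$ sentences, so \eqref{pairs} yields $\psi_\lambda\in\Pi_{n+1}$. Choose a suitable $m>n$. Continue the run by successor steps through all $\lambda+j\le\alpha$ with $j<\omega$, searching each time for a form in $\B_m$. The extended run is recursive and lies in $\B_m$. Since $\alpha<\omega^2$, finitely many such extensions reach $\alpha$.
\end{proof}

\section{Recursive functions that avoid the iterates of $\Con$}

We build the functions of Theorem \ref{counter} one argument at a time. Monotonicity confines each new value to an interval determined by the earlier values, and we choose a generic point of that interval. The difficulty is to prevent later intervals from collapsing to a single consistent sentence. Condition (G2) below does this.

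Let $f$ be a partial function on sentences. In this section and the next, the letters $a,b,c,e,l,u$ also denote sentences. A \emph{cut} is a triple $(A,\varphi,B)$ such that:
\begin{itemize}
\item $A$ and $B$ are finite, possibly empty, subsets of the domain of $f$;
\item $\varphi$ is any sentence with $a\vdash\varphi$ for all $a\in A$ and $\varphi\vdash b$ for all $b\in B$;
\item no member of $A$ is equivalent to a member of $B$.
\end{itemize}
We write
\[
P_B:=\bigwedge_{b\in B}f(b),\qquad N_A:=\bigwedge_{a\in A}\neg f(a).
\]

\begin{definition}
A partial function $f$ is \emph{$\kappa$-good} if the following hold.\\
(G1) $f$ is monotonic, and $a\wedge\Con^\kappa(a)\vdash f(a)\vdash a$ for all $a$ in its domain.\\
(G2) For every cut $(A,\varphi,B)$, if $\theta:=\varphi\wedge P_B$ is consistent, then so is $\theta\wedge\neg\Con(\theta)\wedge N_A$.\\
(G3) If $f(a)$ is consistent, then $[f(a)]\ne[a\wedge\pi]$ for all $\pi\in\Pi_1$.
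\end{definition}

The empty function is $0$-good by G\"odel's theorem. A $\kappa$-good function is $\kappa'$-good for all $\kappa'\ge\kappa$, and the union of a chain of $\kappa$-good functions is $\kappa$-good. A total $\alpha$-good function is monotonic, is bounded by $\Con^\alpha$, and avoids the iterates of $\Con$.

For a finite $F\subseteq\B_{n+1}$, let $\B_n[F]$ be the set of Boolean combinations of members of $\B_n\cup F$. The construction rests on the following lemma.

\begin{lemma}\label{extension}
Let $n\ge1$, let $F\subseteq\B_{n+1}$ be finite, and put $\A:=\B_n[F]$. Let $f$ be a $\kappa$-good partial recursive function whose domain and range lie in $\A$. Let $\mathcal C\subseteq\A$ be a recursive set disjoint from the domain. Then $f$ extends to a $(\kappa+1)$-good partial recursive function on $\operatorname{dom}(f)\cup\mathcal C$ with values in $\B_{n+1}$. An index for the extension can be computed from the data.
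\end{lemma}

\begin{proof}[Proof of Theorem \ref{counter} from Lemma \ref{extension}]
It suffices to define $f$ on $\bigcup_n\B_n$, since we can then extend it to all sentences by passing to prenex form. Start with the empty function.

(a) Apply the lemma for $n=1,2,\dots$ in turn, with $F=\emptyset$, with $\kappa=n-1$, and with $\mathcal C$ the set of members of $\B_n$ not yet in the domain. After step $n$ we have an $n$-good function from $\B_n$ to $\B_{n+1}$. The union is recursive, is $\omega$-good, and has shift $1$.

(b) Limit notations can be recognized effectively. So there is a recursive sequence $0=\lambda_0<\lambda_1<\cdots$ of notations below $\omega^2$ in which $\lambda_n$ is a limit for every $n\ge1$.

At the start of stage $n\ge1$ we have a $\lambda_{n-1}$-good function with values in $\B_n$. Its domain is empty if $n=1$ and is $\B_n$ otherwise. List the remaining members of $\B_{n+1}$ as $c_0,c_1,\dots$. For $j=0,1,\dots$ in turn, apply the lemma with
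\[
\mathcal C=\{c_j\},\qquad F=\{c_0,\dots,c_j,f(c_0),\dots,f(c_{j-1})\},\qquad\kappa=\lambda_{n-1}+j.
\]
The union is a $\lambda_n$-good function from $\B_{n+1}$ to $\B_{n+1}$, and we can compute an index for it. The union over all stages is recursive, is $\omega^2$-good, and has shift $0$.
\end{proof}

We prove Lemma \ref{extension} in two steps. First we produce generic points of intervals, and then we show that choosing them preserves goodness.

\subsection{Conservative interpolants}

The next lemma is a variant of the constructions of doubly conservative sentences due to Solovay (see \cite{guaspari}) and Lindstr\"om \cite[Chapter 5]{lindstrom}. We include a proof because we need an effective version over $\EA$ that allows the parameters $F$.

\begin{lemma}\label{generic}
Let $n\ge1$ and let $F\subseteq\B_{n+1}$ be finite. Let $L,U\subseteq\B_n[F]$ be recursively enumerable, with $l\vdash u$ for all $l\in L$ and $u\in U$. From these data one can compute $\rho\in\B_{n+1}$ such that:\\
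(i) every member of $L$ implies $\rho$, and $\rho$ implies every member of $U$;\\
(ii) if $e\in\B_n[F]$ and $\rho\vdash e$, then a finite conjunction of members of $U$ implies $e$;\\
(iii) if $e\in\B_n[F]$ and $e\vdash\rho$, then $e$ implies a finite disjunction of members of $L$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ range over the finitely many conjunctions that affirm or deny each member of $F$. For $e\in\B_n[F]$, let $e^\varepsilon\in\B_n$ result from replacing the members of $F$ by $\top$ or $\bot$ as $\varepsilon$ dictates. Thus $\varepsilon\vdash e\leftrightarrow e^\varepsilon$.

Fix $\varepsilon$. Given a sentence $\rho_\varepsilon$, we can effectively list the following signed sentences as $e_0,e_1,\dots$, allowing repetitions.
\begin{itemize}
\item \emph{Positive entries:} each $l^\varepsilon$ with $l\in L$, and each $e\in\B_n$ with $\varepsilon\wedge e\vdash\neg\rho_\varepsilon$.
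\item \emph{Negative entries:} each $\neg u^\varepsilon$ with $u\in U$, and each $e\in\B_n$ with $\varepsilon\wedge e\vdash\rho_\varepsilon$.
\end{itemize}
Let $(\zeta_i,\eta_i)$ be $\Pi_{n+1}$ forms of $(e_i,\top)$ if entry $i$ is positive, and of $(\bot,\neg e_i)$ if it is negative. By the recursion theorem, we may take $\rho_\varepsilon$ to be the $\Pi_{n+1}$ sentence that Lemma \ref{race} assigns to this very sequence. Put
\[\rho:=\bigvee_\varepsilon(\varepsilon\wedge\rho_\varepsilon).\]

Let $M\models T+\varepsilon$, and suppose that some entry holds in $M$. Let $e_i$ be the first one. By clauses (i) and (ii) of Lemma \ref{race}, $M\models\rho_\varepsilon$ if and only if entry $i$ is positive. So $e_i$ cannot be an entry of the second kind, of either sign. We conclude:
\begin{quote}
$(\star)$ If some entry holds in $M$, then either $M$ satisfies $\rho$ and some member of $L$, or $M$ falsifies $\rho$ and some member of $U$.
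\end{quote}

Now let $M$ be any model of $T$, and consider the list for the $\varepsilon$ that holds in $M$. If $M$ satisfies some $l\in L$, then it satisfies the entry $l^\varepsilon$ and all of $U$, so $M\models\rho$ by $(\star)$. If $M$ falsifies some $u\in U$, then it satisfies the entry $\neg u^\varepsilon$ and no member of $L$, so $M\models\neg\rho$. This proves (i).

Suppose that $\rho\vdash e$ and $M\models\neg e$. Then $\neg e^\varepsilon$ is an entry that holds in $M$, and $M\models\neg\rho$. By $(\star)$, $M$ falsifies a member of $U$. So (ii) follows by compactness. Finally, suppose that $e\vdash\rho$ and $M\models e$. Then $e^\varepsilon$ is an entry that holds in $M$, and $M\models\rho$. By $(\star)$, $M$ satisfies a member of $L$. So (iii) also follows by compactness.
\end{proof}

\subsection{Proof of Lemma \ref{extension}}

We add the members of $\mathcal C$ to the domain one at a time. We maintain (G1) for $\kappa+1$, (G3), and the following condition.
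\begin{quote}
$(\dagger)$ For every cut $(A,\varphi,B)$ with $\varphi\in\A$, if $\theta:=\varphi\wedge P_B$ is consistent, then so is
$\theta\wedge\neg\Con(\theta)\wedge\neg\Con^{\kappa+1}(\varphi)\wedge N_A$.
\end{quote}
For the given $\kappa$-good function we have $\varphi\wedge\Con^\kappa(\varphi)\vdash\theta$ by (G1). Hence $\neg\Con(\theta)\vdash\neg\Con^{\kappa+1}(\varphi)$, and $(\dagger)$ holds initially by (G2).

Let $c$ be the next member of $\mathcal C$, and call the members of the current domain \emph{old}. Let $F'$ consist of $F$ and the finitely many values added so far. Put
\begin{align*}
L&:=\{c\wedge\Con^{\kappa+1}(c)\}\cup\{f(a):a\text{ is old and }a\vdash c\},\\
U&:=\{c\}\cup\{f(b):b\text{ is old and }c\vdash b\}.
\end{align*}
These are recursively enumerable subsets of $\B_n[F']$. By (G1), each member of $L$ implies each member of $U$. Let $f(c)$ be the sentence that Lemma \ref{generic} gives for $F'$, $L$ and $U$. Clause (i) of that lemma preserves (G1).

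\begin{claim}
Condition $(\dagger)$ is preserved.
\end{claim}

Let $(A,\varphi,B)$ be a cut with $\varphi\in\A$ and with $\theta:=\varphi\wedge P_B$ consistent. We may assume that $c$ lies in $A$ or in $B$. It cannot lie in both.

\textbf{Case 1: $c\in B$.} Put $B_0:=B\setminus\{c\}$ and
\[
e:=\varphi\wedge P_{B_0}\wedge\neg\Con(\theta)\wedge\neg\Con^{\kappa+1}(\varphi)\wedge N_A.
\]
Here $f(c)$ occurs only inside the $\Pi_1$ sentence $\Con(\theta)$, so $e\in\B_n[F']$. We must show that $e\wedge f(c)$ is consistent. Suppose not. By Lemma \ref{generic}(ii), $c\wedge P_{B_1}\vdash\neg e$ for some finite set $B_1$ of old sentences implied by $c$.

The triple $(A,\varphi,B_0\cup B_1)$ is a cut of the old domain, since a member of $A$ equivalent to a member of $B_1$ would be equivalent to $c$. Put $\theta_1:=\varphi\wedge P_{B_0\cup B_1}$. Then $\theta\vdash\theta_1$, so $\theta_1$ is consistent and $\neg\Con(\theta_1)\vdash\neg\Con(\theta)$. Thus $(\dagger)$ for the old cut gives a model of $e\wedge P_{B_1}$. Since $\varphi\vdash c$, this is a contradiction.

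\textbf{Case 2: $c\in A$.} Put $A_0:=A\setminus\{c\}$ and
\[
e:=\theta\wedge\neg\Con(\theta)\wedge\neg\Con^{\kappa+1}(\varphi)\wedge N_{A_0}.
\]
Again $e\in\B_n[F']$. We must show that $e\nvdash f(c)$. Suppose that $e\vdash f(c)$. By Lemma \ref{generic}(iii),
\[e\vdash(c\wedge\Con^{\kappa+1}(c))\vee\neg N_{A_1}\]
for some finite set $A_1$ of old sentences that imply $c$. Since $c\vdash\varphi$, the sentence $e$ refutes the first disjunct. So $e\wedge N_{A_1}$ is inconsistent. But $(A_0\cup A_1,\varphi,B)$ is a cut of the old domain, since a member of $B$ equivalent to a member of $A_1$ would be equivalent to $c$. This contradicts $(\dagger)$ for that cut.

\begin{claim}
Condition (G3) is preserved.
\end{claim}

If $c$ is equivalent to an old $a$, then $[f(c)]=[f(a)]$ and there is nothing to prove. Otherwise, suppose that $f(c)$ is consistent and equivalent to $c\wedge\pi$ with $\pi\in\Pi_1$. Since $c\wedge\pi\in\A$, clauses (ii) and (iii) of Lemma \ref{generic} give
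\[
c\wedge P_B\vdash c\wedge\pi\vdash(c\wedge\Con^{\kappa+1}(c))\vee\neg N_A.
\]
Here $A$ is a finite set of old sentences implying $c$, and $B$ is a finite set of old sentences implied by $c$. As $c$ is equivalent to no old sentence, $(A,c,B)$ is a cut. The sentence $c\wedge P_B$ is consistent because $f(c)$ implies it. So the displayed implications contradict $(\dagger)$.

\begin{claim}
When all of $\mathcal C$ has been added, (G2) holds.
\end{claim}

Condition $(\dagger)$ holds at the end, since each cut involves only finitely many arguments. Let $(A,\varphi,B)$ be a cut, where $\varphi$ is now arbitrary. Suppose that $\theta:=\varphi\wedge P_B$ is consistent but
\begin{equation}\label{covered}
\theta\wedge\neg\Con(\theta)\vdash\neg N_A.
\end{equation}
Put $\theta_0:=(\bigvee A)\wedge P_B$, so that $\theta_0\vdash\theta$. Since $f(a)\vdash a$ for $a\in A$, \eqref{covered} gives $\theta\wedge\neg\Con(\theta)\vdash\theta_0$. By G\"odel's theorem and its formalization, $\theta_0$ is consistent and $\Con(\theta)\vdash\Con(\theta_0)$. Therefore
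\[
\theta_0\wedge\neg\Con(\theta_0)\vdash\theta\wedge\neg\Con(\theta)\vdash\neg N_A.
\]
Since $\bigvee A\in\A$, this contradicts $(\dagger)$ for the cut $(A,\bigvee A,B)$.

Every step of the construction is effective in the data. This proves Lemma \ref{extension}, and with it Theorems \ref{counter} and \ref{main}. \qed

\section{A limit recursive $\Pi_1$ function that avoids the iterates of $\Con$}

With an oracle for consistency, a finite amount of genericity suffices at each step, and $\Pi_1$ sentences can supply it. We use a theorem of Mostowski \cite{mostowski}; see also \cite[Chapter 2]{lindstrom}. Given finitely many consistent recursively enumerable extensions of $\EA$, there is a $\Pi_1$ sentence that is independent of each of them.

\begin{proof}[Proof of Theorem \ref{limitrec}]
Using $0'$, list sentences $c_0,c_1,\dots$, one from each equivalence class. It suffices to define $f$ on these. Before step $s$, the function $f$ is defined on $c_0,\dots,c_{s-1}$, has $\Pi_1$ values, and satisfies the following.\\
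(H1) $f$ is monotonic, and $\Con^s(a)\vdash f(a)$ for all $a$ in its domain.\\
(H2) If $a\wedge f(a)$ is inconsistent, then so is $f(a)$.\\
(H3) For every cut $(A,\varphi,B)$, if $\varphi\wedge P_B$ is consistent, then so is $\varphi\wedge P_B\wedge N_A$.

Given (H1) and (H2), it is enough to check (H3) for $\varphi=\bigvee A$. Indeed, if $(\bigvee A)\wedge P_B$ is consistent, then that case implies the general one. If it is inconsistent, then so is $a\wedge f(a)$ for each $a\in A$, and $N_A$ is provable by (H2).

At step $s$ write $c:=c_s$. Let $A_1$ be the set of earlier sentences that imply $c$, and $B_1$ the set of those implied by $c$. Put
\[
l:=\Con^{s+1}(c)\vee\bigvee_{a\in A_1}f(a),\qquad u:=P_{B_1}.
\]
Then $l\vdash u$ by (H1).

If $c\wedge u$ is inconsistent, put $f(c):=\bot$. In this case $c\wedge\Con^s(c)$ and all $a\wedge f(a)$ with $a\in A_1$ are inconsistent. So $l$ is inconsistent, by $\Sigma_1$-completeness and (H2).

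Otherwise, let $\mathcal E$ be the finite Boolean algebra generated, up to equivalence, by $c_0,\dots,c_s$, the earlier values, and the sentences $\Con^j(c)$ for $j\le s+1$. Use $0'$ to find a $\Pi_1$ sentence $\rho$ independent of every consistent member of $\mathcal E$. Let $f(c)$ be a $\Pi_1$ form of $l\vee(u\wedge\rho)$. Note that $c\wedge f(c)$ is then consistent.

In both cases $l\vdash f(c)\vdash u$, so (H1) holds for $s+1$. Condition (H2) is also preserved.

\begin{claim}\label{room}
Let $(A,\varphi,B)$ be a cut of the earlier domain with $A_1\subseteq A$ and $c\vdash\varphi$. If $\theta:=\varphi\wedge P_B$ is consistent, then so is $\theta\wedge N_A\wedge\neg l$.
\end{claim}

By (H3) and G\"odel's theorem, there is a model of $T$ in which $\theta\wedge N_A\wedge\neg\Con(\theta\wedge N_A)$ holds. Since $N_A$ is $\Sigma_1$, provable $\Sigma_1$-completeness shows that the model satisfies $\neg\Con(\theta)$. By (H1) for the earlier domain, $c\wedge\Con^s(c)\vdash\theta$. So the model satisfies $\neg\Con^{s+1}(c)$, and hence $\neg l$. This proves the claim.

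We now check (H3) for a new cut $(A,\varphi,B)$ with $\varphi=\bigvee A$ and $\varphi\wedge P_B$ consistent. If $f(c)=\bot$, then $c\notin B$, and we simply delete $c$ from $A$. So assume that $f(c)$ was defined in the second way.

Suppose $c\in B$. By (H3) for the cut $(A,\varphi,(B\setminus\{c\})\cup B_1)$, the sentence $\varphi\wedge P_{B\setminus\{c\}}\wedge u\wedge N_A$ is consistent. It lies in $\mathcal E$, so it is consistent with $\rho$, and hence with $f(c)$. Suppose instead that $c\in A$. By Claim \ref{room} for the cut $((A\setminus\{c\})\cup A_1,\varphi,B)$, the sentence $\varphi\wedge P_B\wedge N_{A\setminus\{c\}}\wedge\neg l$ is consistent. It lies in $\mathcal E$, so it is consistent with $\neg\rho$, and hence with $\neg f(c)$. This completes the construction.

By (H1), $f$ is monotonic and bounded by $\Con^\omega$. Suppose that it coincides with $\Con^\beta$ at $c=c_s$. Then $f(c)$ was defined in the second way. If $\beta>s+1$, then
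\[c\wedge\Con^{s+1}(c)\vdash c\wedge f(c)\vdash\Con^{s+2}(c).\]
By G\"odel's theorem $c\wedge\Con^{s+1}(c)$ is inconsistent. Hence so is $c\wedge\Con^\beta(c)$, contrary to the definition of coincidence. So $\beta\le s+1$. By Claim \ref{room} for $(A_1,c,B_1)$, the sentence $e:=c\wedge u\wedge\neg l$ is consistent, and $e\vdash\rho\leftrightarrow\Con^\beta(c)$. Thus one of $e\wedge\Con^\beta(c)$ and $e\wedge\neg\Con^\beta(c)$ is a consistent member of $\mathcal E$ that decides $\rho$. This contradicts the choice of $\rho$.
\end{proof}

\section{A recursive function that oscillates between the identity and $\Con$}

\begin{proof}[Proof of Theorem \ref{ideal}]
List $\bigcup_n\B_n$ effectively as $\xi_0,\xi_1,\dots$. As before, it suffices to define $f$ on these sentences. Put
\[
\mu_i:=\xi_i\wedge\neg\Con(\xi_i),\qquad\delta_i:=\mu_i\wedge\bigwedge_{j<i}\neg\mu_j.
\]
The $\mu_i$ are false, and the $\delta_i$ are pairwise incompatible. Let $n_i\ge1$ be least with $\xi_0,\dots,\xi_i\in\B_{n_i}$. By Lemma \ref{generic} with $F=\emptyset$, $L=\{\bot\}$ and $U=\{\top\}$, we can compute a sentence $\rho_i$ that is independent of every consistent member of $\B_{n_i}$. Define
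\[
f(\xi_m):=\xi_m\wedge\Big(\Con(\xi_m)\vee\bigvee_{i\le m}(\delta_i\wedge\rho_i)\Big).
\]
Then $f$ is recursive, and $\varphi\wedge\Con(\varphi)\vdash f(\varphi)\vdash\varphi$ for all $\varphi$.

Call a model of $T$ \emph{marked} if it satisfies $\delta_i\wedge\rho_i$ for some $i$. A model of $\mu_m$ satisfies exactly one $\delta_i$, and that $i$ is at most $m$. So a model satisfies $f(\varphi)$ if and only if it satisfies $\varphi$ and either satisfies $\Con(\varphi)$ or is marked. Being marked does not depend on $\varphi$, so $f$ is monotonic.

Let $\chi=\xi_m$ be true. The sentence $\chi\wedge\bigwedge_{j<m}\neg\mu_j$ is true, and it is $\xi_p$ for some $p$. By G\"odel's theorem $\mu_p$ has a model, and this model satisfies $\chi\wedge\delta_i$ for some $i\ge m$. Thus $\chi\wedge\delta_i$ is a consistent member of $\B_{n_i}$. Hence both
\[\zeta^+:=\chi\wedge\delta_i\wedge\rho_i\quad\text{and}\quad\zeta^-:=\chi\wedge\delta_i\wedge\neg\rho_i\]
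are consistent. The sentences $\varphi^\pm:=\zeta^\pm\vee(\chi\wedge\Con(\zeta^\pm))$ are therefore true, and they imply $\chi$. Since $\Con(\zeta^\pm)\vdash\Con(\varphi^\pm)$, we have $\varphi^\pm\wedge\neg\Con(\varphi^\pm)\vdash\zeta^\pm$. Every model of $\zeta^+$ is marked, and no model of $\zeta^-$ is. So $[f(\varphi^+)]=[\varphi^+]$ and $[f(\varphi^-)]=[\varphi^-\wedge\Con(\varphi^-)]$.
\end{proof}

Theorem \ref{main} measures complexity by the classes $\B_n$. On the finer scale of the classes $\Sigma_n$ and $\Pi_n$, our arguments leave the following case open.

\begin{question}
Let $f$ be recursive and monotonic, and suppose that $f$ maps $\Pi_n$ into $\Pi_n$ for every $n\ge1$. Must $f$ satisfy the $\omega$-dichotomy?
\end{question}

\end{document}
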